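\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\sep}{\mathsf{sep}}

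\title[The exact threshold for abrupt changes]{Abrupt Changes in Point Processes:\\ The Exact Detection Threshold and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large a jump in the rate of a point process must be in order to be detected when the rate is otherwise unknown. If the rate is at most $B$ on $[0,T]$, a jump of size $A$ is detectable if and only if $A^2\gtrsim BW\log(TW)$, where $W$ is the highest frequency at which the smooth part of the rate can oscillate with amplitude $A$. This holds for arbitrary bounds on the derivatives. For a range of classes, including the Gevrey classes, we show that the sharp constant is $2\pi$. The upper bound extends to random, history-dependent rates. These results close the gap between $B^{1/2}$ and $B^{1/2+\epsilon}$ left by Brandenberger, Mossel and Sridhar, and show that $A/\sqrt B\to\infty$ is not enough. We then apply them to epidemics on $n$-vertex graphs whose ordinary vertices have degree at most $d$. The threshold degree for detecting a super-spreader is $d\sqrt n$ up to logarithmic factors. When $\log^3n\le d\le n^{o(1)}$, a fixed number $K$ of cascades identifies super-spreaders of degree $n^\alpha$ if and only if $K(2\alpha-1)>1$.
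\end{abstract}

\maketitle

\section{Introduction}

A sudden rise in the rate of events is often the only visible trace of a cause that cannot be observed directly, such as a super-spreading event in an epidemic. Recognizing the rise is difficult when the rate is unknown and varies by itself, since a steep but smooth trend can look like a jump.

Brandenberger, Mossel and Sridhar \cite{BMS} studied this problem for point processes whose rate is unknown, possibly random, and smooth away from the changes. They showed that against a baseline of order $B$, thresholding a discrete derivative of high fixed order finds jumps of size $A\ge B^{1/2+\epsilon}$, and that no method finds jumps of size $o(\sqrt B)$. The informal version of their main theorem states that $A/\sqrt B\to\infty$ suffices. In this work we locate the threshold, and we show that it lies strictly above $\sqrt B$.

\subsection{Summary of contributions}
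The threshold is governed by one quantity, the highest frequency $W$ at which the smooth part of the rate can oscillate with amplitude $A$. Below this frequency, the smooth part can cancel a jump entirely. Above it, the jump has energy $A^2/(\pi W)$, which competes with noise of level $B$ at about $TW$ locations. This suggests the critical size
\[
A=\sqrt{2\pi BW\log(TW)}.
\]
We prove that this is the threshold up to an absolute constant for every sequence of derivative bounds, and that the constant is exact when the optimal number of derivatives grows and is $o(TW)$ (Theorem~\ref{thm:threshold}). For analytic rates on a fixed interval, the critical size has order $\sqrt{B\log B\log\log B}$. If the rate is only known to be infinitely differentiable, no algorithm works for any $A=B^{1/2+o(1)}$ (Proposition~\ref{prop:false}).

Our algorithm replaces the discrete derivative by a high-pass filter applied to binned counts. We analyze it for random rates with many change-points, with constants that do not depend on the number of derivatives used (Theorem~\ref{thm:general}). If the jumps are positive and bounded in number, they need not be separated in time.

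We then turn to the Susceptible-Infected (SI) process. The results of \cite{BMS} assume that ordinary vertices have degree $d=n^{o(1)}$ and that high-degree vertices are far apart. We remove both assumptions and detect vertices of degree at least $Cd\sqrt{n\log n\log\log n}$. For $d\ge\log^3n$ this is optimal up to logarithmic factors. We also prove that the condition $K>1/(2\alpha-1)$ on the number of cascades, given as sufficient in \cite{BMS}, is necessary. For $\alpha\le1/2$, the number of cascades needed is at least of order $d/\log^2n$.

\subsection{Related works}

\subsubsection*{Change-point detection}
The closest work is \cite{BMS}, whose model and conditional derivatives we adopt. Fromont, Grela and Le Gu\'evel \cite{FGL} find minimax rates for piecewise constant Poisson intensities. Pein, Rimella and Romano \cite{PRR} obtain the square-root rate in parametric epidemic models. Filters that suppress a smooth trend and retain jumps are well established. Goldenshluger, Tsybakov and Zeevi \cite{GTZ} use band-pass probes to locate a jump in Sobolev-type and analytic classes, and Wu and Zhou \cite{WZ} design filters with vanishing moments for time series. Our transfer function is the maximally flat filter of Herrmann \cite{Her}. The factor $2\log(TW)$ is the usual price of scanning, and for a fixed number of derivatives our rate is the familiar one from testing in the supremum norm \cite{LT,DS}. The truncated second moment argument in our lower bound is standard in that literature \cite{IS}. To our knowledge, the threshold for general derivative bounds and its exact constant are new.

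\subsubsection*{Learning structure from dynamics}
Mossel and Sridhar \cite{MS} introduced the problem of finding high-degree vertices from cascades. They proved that order $\log n/\log\log n$ cascades are needed when $\alpha<1/2$, even for trees, and asked what happens in general graphs. Trees can be recovered entirely from $O(\log n)$ cascades \cite{ACKP}. Our lower bounds follow \cite{MS} in hiding the neighbors of a high-degree vertex among similar vertices. The new ingredient is a graph on which the infection moves at speed proportional to $d$. Recent work treats super-spreaders in SIS epidemics \cite{SG} and planted dense subgraphs \cite{DMT}.

\subsection{Future directions}
Our results leave the following gaps.
\begin{itemize}
\item \textbf{Constants.} We obtain only the order of the threshold for a fixed number of derivatives, and for analytic rates on a fixed interval. When change times may depend on the past of the process, our upper bound loses a factor of two.
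\item \textbf{Epidemics.} Our detection bounds for the SI process differ by logarithmic factors. The optimal number of cascades is open when $d$ is polynomially large, and when $\alpha\le1/2$.
\item \textbf{Tuning.} The algorithm takes the smoothness bounds as input, and we have not optimized the length of the filter.
\end{itemize}

\subsection{Basic notation}
We write $C_\epsilon$ for a constant that depends only on $\epsilon$ and may change from line to line. The Fourier transform is $\widehat f(\omega)=\int f(s)e^{-i\omega s}ds$. The smallest gap in a finite set $\cT$ is $\sep(\cT)$. The Hausdorff distance $\dH$ is zero between two empty sets and infinite if exactly one set is empty. The total variation distance is $\dTV$.

\subsection{Organization}
Section~\ref{sec:results} states the main results. Section~\ref{sec:overview} gives the algorithm and its guarantee for random rates, which is proved in Sections~\ref{sec:filter} and~\ref{sec:general}. Section~\ref{sec:smooth} treats deterministic rates, and Section~\ref{sec:SI} treats the SI process.

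\section{Definitions and Main Results}\label{sec:results}

\subsection{Detecting a single change-point}
We begin with a Poisson process on $[0,T]$ whose rate is
\begin{equation}\label{eq:basic}
\Lambda(t)=f(t)+a\one(t\ge\tau),\qquad 0\le\Lambda\le B,\qquad \sup_{[0,T]}|f^{(k)}|\le S_{k+1}\quad(k\ge1).
\end{equation}
Here $f$ is an unknown smooth function, and the bounds $S_k\in(0,\infty]$ are arbitrary but not all infinite. We test $a=0$ against the alternative that $|a|\ge A$ and $\tau\in[T/4,3T/4]$. All parameters may depend on $B\to\infty$. Detection is \emph{possible} if some test has worst-case errors of both types tending to zero. It is \emph{impossible} if, for every test, the sum of these errors is at least $1-o(1)$.

\begin{defn}[Critical frequency]
Let
\[
w_k:=(S_{k+1}/A)^{1/k}\qquad\text{and}\qquad W:=\min_{k\ge1}\max\{w_k,\,k/T\}.
\]
\end{defn}

A sinusoid of amplitude $A$ obeys the $k$th bound in \eqref{eq:basic} exactly when its frequency is at most $w_k$. The term $k/T$ appears because a polynomial of degree less than $k$ is unaffected by that bound, and can oscillate at a frequency of order $k/T$.

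\begin{thm}[Detection threshold]\label{thm:threshold}
Suppose that $A=o(B)$ and $TW\to\infty$.
\begin{enumerate}
\item Detection is impossible if $A^2\le BW\log(TW)$. It is possible if $A^2\ge CBW\log(TW)$, where $C$ is an absolute constant.
\item Suppose also that $W=\min_kw_k=w_\ell$ for some $\ell\to\infty$ with $\ell=o(TW)$, and fix $\eta\in(0,1)$. Then detection is
\[
\text{possible if } A\ge(1+\eta)\sqrt{2\pi BW\log(TW)},\qquad
\text{impossible if } A\le(1-\eta)\sqrt{2\pi BW\log(TW)}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:examples}
For fixed $T,\rho,\ell$ and $s>1$, the critical jump size is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
Class & Bounds & Critical size\\ \hline
$\ell$ derivatives & $S_{k+1}=B$ for $k\le\ell$ only & $A\asymp B^{\frac{\ell+1}{2\ell+1}}(\log B)^{\frac{\ell}{2\ell+1}}$\\
Gevrey & $S_{k+1}=B(k!)^s\rho^{-k}$ & $A^2\sim\frac{2\pi s}{\rho}B\big(\frac{\log B}{2s}\big)^s\log\log B$\\
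Analytic & $S_{k+1}=Bk!\,\rho^{-k}$ & $A^2\asymp B\log B\log\log B$\\
Bounded derivatives & $S_{k+1}=B$ for all $k$ & $A^2\asymp B\log B$
\end{tabular}
\end{center}
In the analytic case, if instead $T\to\infty$ and $T\le B$, the critical size satisfies $A^2\sim\frac\pi\rho B\log B\log(T\log B)$.
\end{cor}

These are worst-case statements. The informal theorem in \cite[Section 2]{BMS} concerns a rate $Bx(t)+Ay(t-t^*)\one(t\ge t^*)$ in which the unknown functions $x,y$ stay fixed as $B$ grows. Even in that setting, the condition $A/\sqrt B\to\infty$ does not suffice.

\begin{prop}\label{prop:false}
Fix $0<t^*<T$, and let $A=A(B)\le B^{1/2+o(1)}$. Consider a test that may depend on $A,B,T,t^*$ but not on $x$. Suppose that for every smooth $x:\R\to[1,\infty)$, it raises an alarm with probability $1-o(1)$ under the rate $Bx(t)+A\one(t\ge t^*)$. Then there is a smooth $x:\R\to[1,\infty)$ such that, under the rate $Bx(t)$, the probability of a false alarm tends to one along a sequence $B\to\infty$.

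If $A=o(\sqrt{B\log B})$, the same holds with ``smooth'' replaced by ``entire'' throughout.
\end{prop}

Thus the $\epsilon$ in the formal results of \cite{BMS} cannot be removed without quantitative smoothness, and Theorem~\ref{thm:threshold} says what replaces it.

\subsection{Detecting abrupt changes in network epidemic models}
In the SI process on a connected graph, one source is infected initially, and each edge from an infected to a susceptible vertex transmits at rate one. Equivalently, the infection time $t_v$ is the distance from the source to $v$ under independent $\mathrm{Exp}(1)$ edge weights. A \emph{cascade trace} is the list of pairs $(v,t_v)$.

For $d<D$, let $\cG(n,m,d,D)$ be the class of connected $n$-vertex graphs in which at most $m$ vertices have degree at least $D$ and all others have degree at most $d$. We call these vertices \emph{high-degree} and \emph{low-degree}. Let $\cT$ be the set of infection times of the high-degree vertices. Two of these times may nearly coincide, so we measure the error in Hausdorff distance.

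\begin{thm}[Detection and estimation]\label{thm:SIupper}
For every $m$ there is a constant $C$ such that the following holds as $n\to\infty$, uniformly over $G\in\cG(n,m,d,D)$ and over the sources. Suppose that
\[
D\ge Cd\sqrt{n\log n\log\log n},\qquad\text{and set}\quad r_n:=\frac{Cnd\log^2n}{D^2}.
\]
\begin{enumerate}
\item From the unlabeled infection times of one cascade, an algorithm outputs $\widehat\cT$ with $\dH(\widehat\cT,\cT)\le r_n$ with probability $1-o(1)$.
\item If $K$ is fixed and $(dr_n)^K=o(1/n)$, then $K$ independent traces determine the set of high-degree vertices with probability $1-o(1)$.
\end{enumerate}
\end{thm}

\begin{thm}[Impossibility]\label{thm:SIlower}
Let $\log^3n\le d\le n/\log^2n$ and $d<D\le n/20$, and consider the class $\cG(n,1,d,D)$.
\begin{enumerate}
\item If $D=o(d\sqrt n/\log^2n)$, it is impossible to detect from one trace whether a high-degree vertex exists.
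\item If $K=o(d/\log^2n)$ and $D\le n^{1/2+1/(2K)}$, then every estimator based on $K$ traces identifies the high-degree vertex with probability $o(1)$ for some graph and sources.
\end{enumerate}
\end{thm}

Comparing the two theorems gives the following phase transitions.

\begin{cor}
Let $m\ge1$ be fixed, $D=n^\alpha$ and $d=n^{\beta+o(1)}\ge\log^3n$, where $0\le\beta<\alpha<1$. Detection from one trace is possible if $\alpha>\beta+1/2$ and impossible if $\alpha<\beta+1/2$. If $\beta=0$, a fixed number $K$ of traces suffices for exact estimation if and only if $K(2\alpha-1)>1$. If $\alpha\le1/2$, then $o(d/\log^2n)$ traces do not suffice.
\end{cor}

In particular, the $O(\log n)$ bound for trees does not extend to general graphs, even when $d=n^{o(1)}$.

\section{Overview of algorithms and techniques}\label{sec:overview}

\subsection{Algorithm for change-point detection}
A discrete derivative is a high-pass filter, but its response rises gradually with the frequency. To reach the threshold, we need a filter that rejects frequencies below $W$ and retains almost everything above $W$.

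Fix $\epsilon\in(0,1/10]$, an integer $\ell\ge1$ and a bandwidth $W>0$, which from now on is a parameter of the algorithm. Set
\[
\delta:=\epsilon/W,\qquad L:=\lceil8\epsilon^{-5}(\ell+2)\rceil,\qquad h:=L\delta.
\]
The following binomial tail is an even trigonometric polynomial, whose coefficients we call $c_j$:
\begin{equation}\label{eq:H}
H(\omega):=\p\Big(\Bin\big(L,\sin^2(\omega\delta/2)\big)\ge\lceil L\epsilon^2/4\rceil+\ell+1\Big)=\sum_{|j|\le L}c_je^{ij\delta\omega}.
\end{equation}
Let $\nu:=2\pi/\int_\R H(\omega)\omega^{-2}d\omega$.

\begin{alg}[Filter thresholding]\label{alg:main}
The input is a counting process $N$ on $[0,T]$, the parameters $\epsilon,\ell,W$, and a threshold $\theta$.
\begin{enumerate}
\item For $t\in\mathbb T:=\delta\Z\cap[h,T-h]$, compute $Z(t):=-\nu\sum_{|j|\le L}c_jN(t+j\delta)$.
\item Output $\widehat\cT:=\{t\in\mathbb T:|Z(t)|>\theta\}$.
\end{enumerate}
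\end{alg}

The normalization is chosen so that a jump of size $a$ at time $t$ contributes $a$ to $Z(t)$. The noise in $Z(t)$ then has variance at most about $\pi BW$.

\subsection{General results}
We use a martingale form of the model in \cite[Section 3.2]{BMS}. The horizon $T$ may be infinite.

\begin{defn}[Conditional derivatives]\label{def:model}
Let $\{\cF_t\}$ be a filtration. We assume that there are adapted c\`adl\`ag processes $\lambda^{(0)}=N,\lambda^{(1)},\dots,\lambda^{(\ell+1)}$, martingales $M_0,\dots,M_\ell$, and a finite random set $\cD$ of exceptional times with jump sizes $a_k(\tau)$, such that for $0\le k\le\ell$,
\begin{equation}\label{eq:model}
\lambda^{(k)}(t)=\lambda^{(k)}(0)+\int_0^t\lambda^{(k+1)}(s)\,ds+M_k(t)+\sum_{\tau\in\cD,\ \tau\le t}a_k(\tau).
\end{equation}
We also assume that, almost surely and with $J_0=1$,
\[
0\le\lambda^{(1)}\le B,\qquad|\lambda^{(\ell+1)}|\le S_{\ell+1},\qquad|\Delta M_k|\le J_k,\qquad d\langle M_k\rangle\le J_k^2\lambda^{(1)}dt.
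\]
The \emph{effective horizon} is $T_*:=B^{-1}\E\int_0^T\lambda^{(1)}(s)ds\le T$.
\end{defn}

The bound on $\langle M_k\rangle$ holds when $M_k$ is a compensated sum of jumps of size at most $J_k$ that occur at rate $\lambda^{(1)}$. The abrupt changes form a subset $\cT\subseteq\cD$.

\begin{defn}[Properties of $\cT$]\label{def:event}
The event $\cE(A,\gamma,r)$ holds if:
\begin{enumerate}
\item $\cT\subset[r,T-r]$, and every $\tau\in\cT$ has $|a_1(\tau)|\ge A$ and $\sum_{k\ne1}|a_k(\tau)|W^{1-k}\le\gamma|a_1(\tau)|$;
\item for every $t$, the sum of $\sum_k|a_k(\tau)|W^{1-k}$ over $\tau\in\cD\setminus\cT$ with $|\tau-t|\le r$ is at most $\gamma A$.
\end{enumerate}
Here $k$ ranges over $\{0,\dots,\ell\}$.
\end{defn}

\begin{thm}\label{thm:general}
For $\eta\in(0,1)$ and $m\ge1$ there are constants $\epsilon,\gamma,C>0$, depending only on $\eta$ and $m$, with the following property. Let $Q\ge\max\{T_*W,e^2\}$, and set
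\[
A_*:=\sqrt{2\pi BW\log Q},\qquad r:=C\ell/W.
\]
Suppose that
\begin{equation}\label{eq:conditions}
A\le\gamma B,\qquad S_{\ell+1}\le\gamma AW^\ell,\qquad\sum_{k=1}^\ell J_kW^{-k}\le\gamma,
\end{equation}
and that one of the following cases applies:
\begin{enumerate}
\item[(a)] $A\ge(1+\eta)A_*$, $\cT$ is $\cF_0$-measurable, and $\cE:=\cE(A,\gamma,r)\cap\{|\cT|\le m,\ \sep(\cT)\ge r\}$;
\item[(b)] $A\ge(2+\eta)A_*$ and $\cE:=\cE(A,\gamma,r)\cap\{\sep(\cT)\ge r\}$;
\item[(c)] $A\ge CA_*$ and $\cE:=\cE(A,\gamma,r)\cap\{|\cT|\le m,\ a_1>0\text{ on }\cT\}$.
\end{enumerate}
Then Algorithm~\ref{alg:main}, with a threshold depending only on $A,\eta,m$ and the case, satisfies
\[
\p\big(\cE\cap\{\dH(\widehat\cT,\cT)>r\}\big)\le C/\log Q.
\]
\end{thm}

We make a few remarks about the theorem.
\begin{itemize}
\item (Comparison with \cite{BMS}.) Take $\ell$ fixed, $B=S_{\ell+1}=S$ and $W=(S/\gamma A)^{1/\ell}$. Case (b) requires $A\gtrsim S^{\frac{\ell+1}{2\ell+1}}(\log TS)^{\frac\ell{2\ell+1}}$, where \cite{BMS} requires an exponent strictly above $\frac{\ell+1}{2\ell+1}$. The quantities $J_k$, $|a_k/a_1|$ and $1/\sep(\cT)$ may grow like powers of $W$, instead of being $S^{o(1)}$. We do bound the sum of the minor jumps in a window, rather than each one. Some such condition is necessary, since many small jumps can add up to a large one.
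\item (Growing order.) The constants do not depend on $\ell$. In the Gevrey and analytic classes of Corollary~\ref{cor:examples}, the conditions on $J_k$ and $|a_{k+1}/a_1|$, $k\ge1$, hold at the critical frequency when these quantities are $O((k!)^s\rho^{-k})$. Hence history dependence and transient jumps with the same smoothness as the baseline do not change the threshold in case (a).
\item (Counting and locating.) If $\sep(\cT)>4r$, a maximal subset of $\widehat\cT$ with gaps exceeding $2r$ has exactly one point near each change. For large $A$ we can take $W\asymp A^2/(B\log Q)$, which gives $r=O(\ell B\log Q/A^2)$.
\end{itemize}

The proof integrates by parts $\ell$ times. This writes $Z(t)$ as a signal, a small remainder and a single martingale whose variance comes almost entirely from $M_0$.

\section{The filter and its kernels}\label{sec:filter}

\begin{lem}\label{lem:filter}
The filter \eqref{eq:H} has the following properties.
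\begin{enumerate}
\item $0\le H(\omega)\le\min\{1,(|\omega|/W)^{2\ell+2}\}$, and $H(\omega)\ge1-\epsilon$ for $(1+\epsilon)W\le|\omega|\le\pi/\delta$.
\item $2W\le\nu\le(1+4\epsilon)\pi W$.
\item $1-2\epsilon\le c_0\le1$, and $|c_j|\le2\epsilon$ for $j\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x=\sin^2(\omega\delta/2)$, $x_0=\epsilon^2/4$ and $q=\lceil Lx_0\rceil+\ell+1$. Then $x\le x_0(\omega/W)^2$. Markov's inequality for the factorial moment of order $\ell+1$ gives
\[
H(\omega)\le\big(Lx/(q-\ell)\big)^{\ell+1}\le(x/x_0)^{\ell+1}.
\]
If $(1+\epsilon)W\le|\omega|\le\pi/\delta$, then $x\ge\sin^2((1+\epsilon)\epsilon/2)\ge(1+2\epsilon)x_0$. Our choice of $L$ ensures that $q\le(1+\epsilon)Lx_0$. By monotonicity in $x$ and Chebyshev's inequality,
\[
1-H(\omega)\le\frac{2Lx_0}{(\epsilon Lx_0)^2}=\frac8{\epsilon^4L}\le\epsilon.
\]
This proves (1). It follows that
\[
\frac2W(1-\epsilon)\Big(\frac1{1+\epsilon}-\frac\epsilon\pi\Big)\le\int_\R\frac{H(\omega)}{\omega^2}d\omega\le\frac2W\Big(1+\frac1{2\ell+1}\Big),
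\]
which gives (2). Finally, $c_0$ is the mean of $H$ over a period, so $c_0\ge(1-\epsilon)(1-(1+\epsilon)\epsilon/\pi)\ge1-2\epsilon$. Since $1-H\ge0$, its Fourier coefficients are bounded by its mean $1-c_0$. This proves (3).
\end{proof}

Define the kernels
\[
\Phi_0(s):=-\nu\sum_jc_j\one(s>j\delta),\qquad\Phi_k(s):=-\nu\sum_jc_j\frac{(s-j\delta)_+^k}{k!}\quad(1\le k\le\ell).
\]
Then $\Phi_k$ is an antiderivative of $\Phi_{k-1}$.

\begin{lem}\label{lem:kernels}
For $0\le k\le\ell$, the kernel $\Phi_k$ is supported in $[-h,h]$, and for every $s$,
\begin{equation}\label{eq:norms}
\|\Phi_k\|_2^2\le\nu W^{-2k},\qquad\sum_{t\in\delta\Z}\Phi_k(s-t)^2\le\frac{4\nu}\delta W^{-2k}.
\end{equation}
Moreover, $\|\Phi_k\|_\infty\le C_\epsilon W^{1-k}$, $\|\Phi_\ell\|_1\le C_\epsilon W^{-\ell}$, and $\Phi_1(s)\ge1-2\epsilon$ for $|s|\le\delta/2$.
\end{lem}

\begin{proof}
Since $H$ vanishes to order $2\ell+2$ at zero, $\sum_jc_jj^i=0$ for $0\le i\le2\ell+1$. This gives the claim on the support. Differentiating $k+1$ times shows that $\widehat\Phi_k(\omega)=-\nu H(\omega)/(i\omega)^{k+1}$. By Plancherel's theorem and $H^2\le H$, we have $\|\Phi_0\|_2^2\le\nu$. For $1\le k\le\ell$, Lemma~\ref{lem:filter} gives
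\[
\|\Phi_k\|_2^2\le\frac{\nu^2}\pi W^{-2k-1}\Big(\frac1{4\ell+3-2k}+\frac1{2k+1}\Big)\le\frac3{2k+1}\,\nu W^{-2k}.
\]
As $h\le C_\epsilon\ell/W$, we deduce that $\|\Phi_\ell\|_1\le\sqrt{2h}\,\|\Phi_\ell\|_2\le C_\epsilon W^{-\ell}$.

The function $\Phi_0$ is constant on each interval $(j\delta,(j+1)\delta]$, so its lattice sum equals $\|\Phi_0\|_2^2/\delta$. For $k\ge1$, on an interval $I$ of length $\delta$ we have
\[
\sup_I\Phi_k^2\le\frac2\delta\int_I\Phi_k^2+2\delta\int_I\Phi_{k-1}^2.
\]
Summing over intervals proves the second bound in \eqref{eq:norms}, which implies the bound on $\|\Phi_k\|_\infty$.

Finally, $\widehat\Phi_1=\nu H/\omega^2$, so $\Phi_1$ is even and $\Phi_1(0)=1$. Its slope jumps by $-\nu c_0$ at zero. Hence $\Phi_1(s)=1-\nu c_0|s|/2$ for $|s|\le\delta$, and the last claim follows from Lemma~\ref{lem:filter}.
\end{proof}

\section{Filter thresholding: Proof of Theorem \ref{thm:general}}\label{sec:general}

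Throughout this section we assume \eqref{eq:conditions}, with $\gamma\le\epsilon$ and $r\ge h$. For $t\in\mathbb T$, define the signal and the noise by
\[
F(t):=\sum_{\tau\in\cT}a_1(\tau)\Phi_1(\tau-t),\qquad X(t):=\sum_{k=0}^\ell(-1)^{k+1}\int\Phi_k(s-t)\,dM_k(s).
\]

\begin{lem}\label{lem:decomposition}
On the event $\cE(A,\gamma,r)$, every $t\in\mathbb T$ satisfies
\[
|Z(t)-F(t)-X(t)|\le C_\epsilon\gamma\Big(A+\sum_{\tau\in\cT,\ |\tau-t|\le h}|a_1(\tau)|\Big).
\]
\end{lem}

\begin{proof}
Let $Y_k:=\int\Phi_k(s-t)\,d\lambda^{(k)}(s)$. Since $\sum_jc_j=0$, we have $Z(t)=-Y_0$. By \eqref{eq:model},
\[
Y_k=\int\Phi_k(s-t)\lambda^{(k+1)}(s)\,ds+\int\Phi_k(s-t)\,dM_k(s)+\sum_{\tau\in\cD}\Phi_k(\tau-t)a_k(\tau).
\]
For $k<\ell$, the kernel $\Phi_{k+1}$ is absolutely continuous and vanishes at $\pm h$. Integration by parts therefore shows that the first term equals $-Y_{k+1}$. Iterating,
\[
Z(t)=X(t)+\sum_{\tau\in\cD}\sum_{k=0}^\ell(-1)^{k+1}\Phi_k(\tau-t)a_k(\tau)+(-1)^{\ell+1}\int\Phi_\ell(s-t)\lambda^{(\ell+1)}(s)\,ds.
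\]
The last integral is at most $S_{\ell+1}\|\Phi_\ell\|_1\le C_\epsilon\gamma A$ in absolute value. The terms with $\tau\in\cT$ and $k=1$ add up to $F(t)$. The remaining terms are bounded using $\|\Phi_k\|_\infty\le C_\epsilon W^{1-k}$ and Definition~\ref{def:event}.
\end{proof}

To control the noise we use the exponential supermartingale behind Freedman's inequality \cite[Appendix B]{SW}. If $Y$ is a square-integrable martingale started at zero with jumps bounded by $b$, and $z>0$, then
\begin{equation}\label{eq:super}
\exp(\pm zY-\psi\langle Y\rangle)\ \text{ are supermartingales, where }\ \psi:=\frac{e^{zb}-1-zb}{b^2}\le\frac{z^2e^{zb}}2.
\end{equation}
We apply it in a way that weights each window by its expected variance. This is what allows $T_*$ to replace $T$.

\begin{lem}\label{lem:noise}
We have $\E[X(t)^2\mid\cF_0]\le2\pi BW$. If $2\sqrt{\pi BW}\le x\le\epsilon^2B$, then
\[
\p\Big(\sup_{t\in\mathbb T}|X(t)|>x\Big)\le C_\epsilon T_*W\exp\Big(-\frac{(1-8\epsilon)x^2}{2\pi BW}\Big).
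\]
\end{lem}

\begin{proof}
Let $\Psi:=\sum_{k=0}^\ell J_k|\Phi_k|$. By \eqref{eq:conditions}, \eqref{eq:norms} and the triangle inequality,
\[
\|\Psi\|_2^2\le(1+\epsilon)^2\nu,\qquad\sum_{t\in\delta\Z}\Psi(s-t)^2\le4(1+\epsilon)^2\nu/\delta.
\]
The variable $X(t)$ is the terminal value of a martingale with jumps at most $\|\Psi\|_\infty\le b:=5W/\sqrt\epsilon$. By the Kunita--Watanabe inequality, its predictable quadratic variation $V_t$ satisfies
\[
V_t\le\int\Psi(s-t)^2\lambda^{(1)}(s)\,ds\le v:=(1+\epsilon)^2\nu B.
\]
Since $2BW\le v\le2\pi BW$, the first claim follows. Summing over $t$ gives $\sum_t\E V_t/v\le4T_*/\delta$.

By \eqref{eq:super}, $\E[\cosh(zX(t))e^{-\psi V_t}]\le1$. Therefore
\[
\E\big[(\cosh(zX(t))-1)e^{-\psi V_t}\big]\le\E[1-e^{-\psi V_t}]\le\psi\,\E V_t.
\]
Take $z=x/v$ and $u=x^2/(2v)\ge1$. Then $zb\le\epsilon$, so $\psi v\le e^\epsilon u$. Using $\cosh(2u)-1\ge e^{2u}/4$, we obtain
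\[
\p(|X(t)|>x)\le\frac{\psi\,\E V_t\;e^{\psi v}}{\cosh(2u)-1}\le4e^\epsilon u\,e^{-(2-e^\epsilon)u}\,\frac{\E V_t}v\le C_\epsilon e^{-(1-2\epsilon)u}\,\frac{\E V_t}v.
\]
Now sum over $t$, and use $v\le(1+\epsilon)^2(1+4\epsilon)\pi BW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\epsilon:=\min\{\eta/200,1/(8m)\}$. Choose $\gamma\le\epsilon^2/2$ so that the factor $C_\epsilon\gamma$ in Lemma~\ref{lem:decomposition} is at most $\epsilon^2/2$. Choose $C\ge50/\epsilon$ large enough that $r\ge2mh$. In cases (a), (b) and (c), let $\kappa$ be $1+\eta$, $2+\eta$ and $50/\epsilon$, respectively. Set
\[
A':=A/\kappa\ge A_*,\qquad\theta:=(1+\eta/4)A'.
\]
In every case $\epsilon^2A/2\le\eta A'/8$.

Apply Lemma~\ref{lem:noise} with $x=(1+\eta/8)A'$. Since $(1-8\epsilon)(1+\eta/8)^2\ge1+\eta/5$, we have $\sup_t|X(t)|\le x$ outside an event of probability $C_\epsilon Q^{-\eta/5}$. We discard that event and work on $\cE$. By Lemma~\ref{lem:decomposition},
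\begin{equation}\label{eq:good}
|Z(t)-F(t)|\le\theta+\frac{\epsilon^2}2\sum_{\tau\in\cT,\ |\tau-t|\le h}|a_1(\tau)|\qquad(t\in\mathbb T).
\end{equation}
If $t$ is farther than $h$ from $\cT$, then $F(t)=0$ and $t\notin\widehat\cT$. It remains to find a point of $\widehat\cT$ within $r$ of each $\tau\in\cT$. Let $t$ be a grid point with $|t-\tau|\le\delta/2$.

\emph{Case (b).} No other change lies within $h$ of $t$. By Lemma~\ref{lem:kernels} and \eqref{eq:good},
\[
|Z(t)|\ge(1-3\epsilon)(2+\eta)A'-\theta>\theta.
\]

\emph{Case (a).} There are at most $m$ such points $t$, and they are $\cF_0$-measurable. By Chebyshev's inequality and Lemma~\ref{lem:noise}, they all satisfy $|X(t)|\le\eta A'/8$ outside an event of probability $64m/(\eta^2\log Q)$. Lemma~\ref{lem:decomposition} then gives
\[
|Z(t)|\ge(1-3\epsilon)(1+\eta)A'-\eta A'/4>\theta.
\]

\emph{Case (c).} Suppose first that $a:=a_1(\tau)$ is the largest jump within distance $2h$ of $\tau$. Let $\tilde c$ be the piecewise linear function with $\tilde c(j\delta)=c_j$. By Lemma~\ref{lem:filter}, $\tilde c\ge-2\epsilon$ everywhere, and $\tilde c\ge1/2-2\epsilon$ on $[-\delta/2,\delta/2]$. The definition of $\Phi_1$ and the positivity of the jumps give
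\[
2F(t)-F(t+\delta)-F(t-\delta)=\nu\delta\sum_{\tau'\in\cT}a_1(\tau')\tilde c(\tau'-t)\ge2\epsilon\Big(\frac12-2m\epsilon\Big)a\ge\frac{\epsilon a}2.
\]
Hence $|F(t')|\ge\epsilon a/8$ for some $t'\in\{t,t\pm\delta\}$. By \eqref{eq:good},
\[
|Z(t')|\ge\frac{\epsilon a}8-\frac{\epsilon^2ma}2-\theta\ge\frac{\epsilon A}{16}-\theta>\theta.
\]
Starting from an arbitrary change, move to a strictly larger jump within distance $2h$ for as long as possible. This takes at most $m-1$ steps and ends at a change of the type just considered. So every change is within $2mh\le r$ of $\widehat\cT$.

Enlarging $C$ to absorb the discarded probabilities completes the proof.
\end{proof}

\section{Proofs for smooth + jump rate functions}\label{sec:smooth}

The Hellinger affinity of two Poisson processes with finite intensities $\mu,\mu'$ is $\exp(-\frac12\int(\sqrt\mu-\sqrt{\mu'})^2)$. Their laws therefore satisfy
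\begin{equation}\label{eq:hellinger}
\dTV^2\le\int\frac{(\mu-\mu')^2}{\mu+\mu'}.
\end{equation}

For $U>0$, we split the unit step into its low and high frequencies:
\[
g(t):=\frac12+\frac1\pi\int_0^{Ut}\frac{\sin y}y\,dy,\qquad\varphi(t):=\one(t\ge0)-g(t).
\]
Then $g'(t)=\frac1{2\pi}\int_{-U}^Ue^{i\omega t}d\omega$ and $\widehat\varphi(\omega)=\one(|\omega|>U)/(i\omega)$. We will use the bounds
\begin{equation}\label{eq:step}
|\varphi|\le\frac12,\qquad|g^{(k)}|\le U^k\ \ (k\ge1),\qquad\|\varphi\|_2^2=\frac1{\pi U},\qquad\Big|\int\varphi(t)\varphi(t-s)dt\Big|\le\frac2{\pi U^2|s|}.
\end{equation}
For the last one, the integral equals $\frac1\pi\int_U^\infty\omega^{-2}\cos(\omega s)d\omega$, and we integrate by parts.

\subsection{The threshold: Proofs of Theorem \ref{thm:threshold} and Corollary \ref{cor:examples}}

\begin{lem}\label{lem:mixture}
Fix $\eta\in(0,1)$. Suppose that $A=o(B)$, $TU\to\infty$ and $A^2\le(1-\eta)2\pi BU\log(TU)$. Let $\p_0$ be the Poisson law on $[0,T]$ with rate $B_0:=B-A$. There are $\tau_1,\dots,\tau_M\in[T/4,3T/4]$ such that the Poisson laws $\p_i$ with rates $\Lambda_i(t)=B_0+A\varphi(t-\tau_i)$ satisfy $\dTV(\p_0,\frac1M\sum_i\p_i)\to0$.
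\end{lem}

\begin{proof}
Space the points $\tau_i$ at distance $\log^2(TU)/U$, so that $\log M\sim\log(TU)$. For large $B$, we have
\[
I:=\frac{A^2}{2\pi UB_0}\le(1-\eta/2)\log M.
\]
Let $f_i:=\Lambda_i-B_0$. Extending the observation interval can only increase the total variation distance. We extend it until every $\int f_if_j/B_0$ is within $o(1)$ of its value over $\R$. By \eqref{eq:step}, the likelihood ratios $R_i:=d\p_i/d\p_0$ then satisfy, uniformly over $i\ne j$,
\[
\E_0[R_iR_j]=\exp\Big(\int\frac{f_if_j}{B_0}\Big)\le\exp\Big(\frac{4I}{\log^2(TU)}+o(1)\Big)=1+o(1).
\]
Since $|f_i|=o(B_0)$, the mean and variance of $\log R_i$ under $\p_i$ are
\[
\int\Big(\Lambda_i\log\frac{\Lambda_i}{B_0}-f_i\Big)\le(1+o(1))I\qquad\text{and}\qquad\int\Lambda_i\log^2\frac{\Lambda_i}{B_0}\le(2+o(1))I.
\]
Chebyshev's inequality gives $\p_i(R_i>M^{1-\eta/4})\to0$ uniformly in $i$.

Let $R:=\frac1M\sum_iR_i$ and $\widetilde R:=\frac1M\sum_iR_i\one(R_i\le M^{1-\eta/4})$. Then $\E_0\widetilde R\to1$ and $\E_0\widetilde R^2\le M^{-\eta/4}+1+o(1)$. Hence $\E_0|\widetilde R-1|\to0$. As $\E_0|R-\widetilde R|=1-\E_0\widetilde R\to0$, we conclude that $\E_0|R-1|\to0$.
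\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
\emph{Upper bounds.} The rate \eqref{eq:basic} fits Definition~\ref{def:model}. Take $\lambda^{(1)}=\Lambda$, $\lambda^{(k)}=f^{(k-1)}$ for $k\ge2$, and $J_k=0$ for $k\ge1$. The only nonzero exceptional jump is $a_1(\tau)=a$. We apply Theorem~\ref{thm:general}(a) with $m=1$, a bandwidth $W'$ and $Q=TW'$, and we raise an alarm if $\widehat\cT\ne\varnothing$.

For (1), let $\ell$ attain the minimum defining $W$, and take $W'=\max\{1/\gamma,4C\}W$. Then $S_{\ell+1}\le AW^\ell\le\gamma A(W')^\ell$ and $r=C\ell/W'\le T/4$. For (2), take $W'=(1+\eta/4)W$ and use $\eta/4$ in place of $\eta$. Then $S_{\ell+1}=o(A(W')^\ell)$ because $\ell\to\infty$, and $r=o(T)$ because $\ell=o(TW)$. In both cases the hypothesis on $A$ gives the required bound in terms of $A_*$.

\emph{Lower bound in (2).} Apply Lemma~\ref{lem:mixture} with $U=W$. The rate $\Lambda_i$ has a jump of size $A$ and smooth part $B_0-Ag(t-\tau_i)$. The $k$th derivative of the smooth part is at most $AW^k\le S_{k+1}$ in absolute value, so $\Lambda_i$ belongs to the alternative.

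\emph{Lower bound in (1).} Let $U=W/(2e)$. Since $2e<2\pi$, Lemma~\ref{lem:mixture} applies. However, $\Lambda_i$ may violate the bounds on derivatives of high order. Let $p:=\lceil TW\rceil-1$, and replace $g_i:=g(\cdot-\tau_i)$ by its Taylor polynomial $P_i$ of degree $p$ at zero. For $0\le k\le p$ and $j:=p+1-k$, we have on $[0,T]$ that
\[
|(g_i-P_i)^{(k)}|\le U^k\frac{(UT)^j}{j!}\le U^k(2e)^{-j}\frac{(p+1)^j}{j!}\le U^k(2e)^{-j}e^{j+k}=\Big(\frac W2\Big)^k2^{-j}.
\]
Thus $|P_i^{(k)}|\le W^k$ for $1\le k\le p$. For these $k$ we have $k/T<W$, so $w_k\ge W$ by the definition of $W$. The higher derivatives of $P_i$ vanish. Also $|g_i-P_i|\le2^{-TW}$, so the modified rates take values in $[B-2A,B]$ and belong to the alternative. By \eqref{eq:hellinger}, the modification moves each $\p_i$ by a squared total variation distance of at most
\[
\frac{A^2T4^{-TW}}{B-2A}=O\big(TW\log(TW)4^{-TW}\big)=o(1).\qedhere
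\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Increasing $A$ shrinks the alternative, so it suffices to compute $W$ when $A$ is near the claimed size. In the first row, $W=(B/A)^{1/\ell}$. In the other rows, $u:=\log(B/A)\sim\frac12\log B$.

For the Gevrey and analytic classes ($s\ge1$), Stirling's formula gives
\[
\log(\rho w_k)=\frac uk+s(\log k-1)+O\Big(\frac{\log(k+1)}k\Big).
\]
The minimum is attained at $\ell\sim u/s$, where $w_\ell\sim(u/s)^s/\rho$. If $s>1$ or $T\to\infty$, then $\ell=o(Tw_\ell)$ and Theorem~\ref{thm:threshold}(2) applies. If $s=1$ and $T$ is fixed, then $W\asymp\log B$. In the last row, $W=\min_k\max\{e^{u/k},k/T\}\asymp u/\log u$.
\end{proof}

\subsection{Fixed smooth baselines: Proof of Proposition \ref{prop:false}}
Choose $U=U(B)\ge1$ with $A^2/(BU)\to0$ and $U=B^{o(1)}$. Let $y_B(t):=(A/B)g(t-t^*)$. By \eqref{eq:step}, $y_B$ and each of its derivatives tend to zero uniformly on $\R$.

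Start from $x_0\equiv2$ and $B_0=1$. Given $x_{j-1}$, choose $B_j\ge B_{j-1}+1$ so large that:
\begin{itemize}
\item $y_{B_j}$ and its first $j$ derivatives are bounded by $2^{-j}/B_{j-1}$;
\item under the rate $B_jx_{j-1}+A(B_j)\one(t\ge t^*)$, the test raises an alarm with probability at least $1-1/j$.
\end{itemize}
Set $x_j:=x_{j-1}+y_{B_j}$. The limit $x$ is smooth, $x\ge1$, and $B_j|x-x_j|\le1$. The rate in the second condition differs from $B_jx$ by $A\varphi(t-t^*)+B_j(x_j-x)$, where $A$ and $U$ are evaluated at $B_j$. By \eqref{eq:hellinger} and \eqref{eq:step}, the squared total variation distance between the two laws is $O(A^2/(B_jU)+T/B_j)=o(1)$. Hence the false alarm probability under $B_jx$ tends to one.

If $A=o(\sqrt{B\log B})$, we can take $U=o(\log B)$. The Taylor series of $g$ gives $|g(z)|\le e^{U|z|}$ on $\mathbb C$, so $y_B\to0$ locally uniformly on $\mathbb C$. We then also require $|y_{B_j}(z)|\le2^{-j}$ for $|z|\le j$, which makes $x$ entire.\qed

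\section{Proofs for the SI process}\label{sec:SI}

\subsection{Conditional derivatives}
Let $\xi_v\in\{0,1\}$ indicate that $v$ is susceptible. Write $\xi_U:=\prod_{v\in U}\xi_v$, and let $N(\xi):=n-\sum_v\xi_v$. Let $\xi^u$ be the configuration obtained from $\xi$ by infecting $u$. Infections of low-degree vertices have the generator
\[
\cL f(\xi):=\sum_{u\text{ low-degree}}\xi_u\sum_{w\sim u}(1-\xi_w)\big(f(\xi^u)-f(\xi)\big).
\]
Set $\lambda^{(k)}(t):=\cL^kN(\xi(t))$. These are the conditional derivatives used in \cite{BMS}, where they are bounded by $n(2kd^k)^k$. The usual self-duality of the SI process gives a bound of analytic type.

\begin{lem}\label{lem:SIbounds}
For $k\ge1$, we have $|\cL^kN|\le n(2d)^kk!$. Infecting a vertex $z$ changes $\cL^kN$ by at most $(k+1)!\,2^kd^{k-1}\max\{d,\deg z\}$.
\end{lem}

\begin{proof}
A direct calculation gives
\[
\cL\xi_U=\sum_{\substack{u\in U\\u\text{ low-degree}}}\ \sum_{w\sim u,\ w\notin U}\big(\xi_{U\cup\{w\}}-\xi_U\big).
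\]
Hence $\cL^kN$ is a sum of terms $\pm\xi_U$. Each term is determined by a starting vertex $z_0$ and three choices at each step $i=1,\dots,k$: an index $p(i)<i$ with $z_{p(i)}$ of low degree, a neighbor $z_i$ of $z_{p(i)}$, and whether $z_i$ is added to $U$. There are at most $n\,k!\,d^k2^k$ terms.

Infecting $z$ affects only terms in which $z_j=z$ for some $j$. Fix $j$, the map $p$ and the binary choices, which can be done in $(k+1)!\,2^k$ ways. The map $p$ defines a tree on $\{0,\dots,k\}$. Every node of degree at least two is a parent, and so carries a low-degree vertex. Explore the tree outward from $j$. Each of the other $k$ vertices is chosen as a neighbor of either $z$ or a low-degree vertex. If $z$ has high degree, then $j$ is not a parent, so the first option occurs only once. This leaves at most $d^{k-1}\max\{d,\deg z\}$ choices.
\end{proof}

\subsection{Detecting and estimating high-degree vertices: Proof of Theorem \ref{thm:SIupper}}
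Let $\gamma$ and $C_0$ be the constants of Theorem~\ref{thm:general} for $\eta=1/2$ and the given $m$. Let $\Gamma:=D^2/(nd^2)$, and set
\[
A:=\frac D2,\qquad B:=\frac{nd}\gamma,\qquad\ell:=\lceil\log n\rceil,\qquad Q:=\frac{c\,\Gamma}{\log\Gamma},\qquad W:=dQ.
\]
We choose the constant $c>0$ small enough that $A\ge C_0A_*$. Since $\Gamma\ge C^2\log n\log\log n$, we can make $\zeta:=2d\ell/W$ smaller than any given constant by taking $C$ large. We will use that $W=o(A)$, and that $k!(2d/W)^k\le\zeta^k$ for $k\le\ell$.

Shift time so that the source is infected at time $r=C_0\ell/W$, with no infections before then, and take $T=\infty$. Let $\cD$ consist of $\cT$ and the infection time of the source. Compensating the jumps at all other infections gives \eqref{eq:model}. These infections occur at total rate $\lambda^{(1)}\le nd\le B$, and Lemma~\ref{lem:SIbounds} allows us to take
\[
J_k=(k+1)!(2d)^k,\qquad S_{\ell+1}=n(2d)^{\ell+1}(\ell+1)!.
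\]
There are at most $n$ infections, so $T_*\le n/B$ and $T_*W\le Q$. For small $\zeta$, the conditions \eqref{eq:conditions} hold because $A\le nd$ and
\[
\sum_{k=1}^\ell J_kW^{-k}\le\sum_{k\ge1}(k+1)\zeta^k,\qquad S_{\ell+1}W^{-\ell}\le2nd(\ell+1)\zeta^\ell=o(1).
\]

Next we check that the event in case (c) has probability $1-o(1)$. Let $z$ have degree $\Delta\ge D$. Then $a_1(t_z)$ is the number of low-degree neighbors of $z$ that are susceptible at time $t_z$. Suppose that $z$ is susceptible and has at least $\Delta/8$ infected low-degree neighbors. Then $z$ is infected at rate at least $\Delta/8$, while the number of such neighbors increases at rate at most $d\Delta$. So this number reaches $\Delta/4$ before $t_z$ with probability at most $(1+\frac1{8d})^{1-\Delta/8}=o(1)$. With high probability, every high-degree vertex therefore satisfies
\[
a_1(t_z)\ge\tfrac34\Delta-m\ge\Delta/2\ge A.
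\]
In that case, Lemma~\ref{lem:SIbounds} gives
\[
\sum_{k\ne1}|a_k(t_z)|W^{1-k}\le W+\Delta\sum_{k\ge2}2k(k+1)\zeta^{k-1}\le\gamma a_1(t_z).
\]
If the source has low degree, its contribution to Definition~\ref{def:event}(2) is at most $\sum_{k=0}^\ell J_kW^{1-k}\le2W\le\gamma A$. Theorem~\ref{thm:general}(c) now proves part (1), since $Q\to\infty$ and $r\le r_n$ for large $C$.

For part (2) we follow \cite{MS,BMS}, and output the vertices infected within $r_n$ of $\widehat\cT$ in every cascade. With high probability, the output contains all high-degree vertices, and each vertex in it is infected within $2r_n$ of $\cT$ in every cascade.

We bound the chance of the latter event for a low-degree vertex $u$, using the coupling argument of \cite{BMS}. Let $z$ have high degree, and let $y>0$. If the geodesic to $z$ passes through $u$, then $t_z-t_u$ is at least the smallest weight of an edge at $u$. This weight is at most $y$ with probability at most $dy$. Otherwise $u$ is not the source, and $t_z$ equals the infection time $t'_z$ in $G-u$. Given the weights of $G-u$, the variable $t_u$ has hazard rate, and hence density, at most $d$. So $\p(|t_u-t'_z|\le y)\le2dy$. Altogether, $\p(|t_u-t_z|\le y)\le3dy$. By independence and a union bound, the probability of a false positive is at most $n(6mdr_n)^K+o(1)=o(1)$.\qed

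\subsection{Impossibility: Proof of Theorem \ref{thm:SIlower}}
Let $b:=\lfloor d/10\rfloor$, and choose $n_0\sim n/20$ with $n_0\equiv1\pmod{b-1}$. Build a rooted graph on $n_0$ vertices as follows. Starting from the root and proceeding in breadth-first order, attach to each vertex a $b$-clique consisting of that vertex and $b-1$ new ones, and stop when there are $n_0$ vertices.

Take two copies $G_1,G_2$ of this graph. Join their roots by a chain of $k_0$ cliques of size $b$, in which consecutive cliques share one vertex. We call the result the \emph{skeleton}. Its degrees are at most $2b$. The source is always the root of $G_1$.

\begin{lem}\label{lem:timing}
There are $k_0=O(\log n)$, $\sigma_0>0$ and $\sigma\asymp(\log^2n)/d$ such that, with probability $1-O(n^{-2})$, all of $G_1$ is infected by time $\sigma_0$ and all vertices of $G_2$ are infected during $(\sigma_0,\sigma]$. This remains true if we attach pendant trees, or new vertices adjacent only to $G_1$.
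\end{lem}

\begin{proof}
The time $Y$ to infect a $b$-clique from one vertex is a sum of independent exponentials with rates $i(b-i)$, $1\le i<b$. Using $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$,
\[
\E e^{bY/4}=\prod_{i=1}^{b-1}\Big(1-\frac1{4i}-\frac1{4(b-i)}\Big)^{-1}\le\exp\Big(\sum_{i=1}^{b-1}\frac1i\Big)\le eb.
\]
So crossing $k$ consecutive cliques takes time more than $x$ with probability at most $(eb)^ke^{-bx/4}$. Every vertex of $G_1$ is within $O(\log n/\log b)$ cliques of the source. A union bound gives the first claim for some $\sigma_0=O(\log n/d)$.

Crossing a clique of the chain takes at least the smallest weight of its $b-1$ edges at the entry vertex. Hence the chain is crossed by time $\sigma_0$ with probability at most $(b\sigma_0)^{k_0}/k_0!$. This is at most $n^{-2}$ when $k_0$ is a large multiple of $\log n$. Every vertex of $G_2$ is then within $O(\log n)$ cliques of the source, and the tail bound above gives $\sigma$.

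The additional vertices can only speed up the infection of $G_1$, and they do not affect the chain or $G_2$.
\end{proof}

Note that $\sigma\to0$. In both parts of the proof we make three further additions to the skeleton:
\begin{itemize}
\item we attach $\Poi(1)$ leaves to each vertex of $G_1$;
\item we attach some other vertices, described below;
\item we attach a path to the source, which brings the number of vertices to $n$.
\end{itemize}
All Poisson variables are independent, and the vertices outside the skeleton receive uniformly random labels. Since $d\ge\log^3n$ and $D\le n/20$, Poisson tail bounds show that with probability $1-o(1)$ the constructions below use at most $n$ vertices and lie in $\cG(n,1,d,D)$, with the intended high-degree vertex if there is one. Conditioning on this event changes probabilities by $o(1)$, so we ignore it. We also ignore the path, since its infection times can be simulated from the number of other vertices.

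\begin{proof}[Proof of Theorem~\ref{thm:SIlower}(1)]
Let $q:=\lfloor1/\sigma\rfloor$, and choose $\lfloor n_0/q\rfloor$ disjoint groups of $q$ vertices in $G_1$. For each group, add $\Poi(q)$ new vertices adjacent to the whole group. Under the null, attach $\Poi(2D/n_0)$ leaves to each vertex of $G_2$. Under the alternative, attach $\Poi(2D)$ leaves to one fixed vertex $v\in G_2$.

Reveal the infection times of the chain and of $G_2$. Also reveal the history up to time $\sigma_0$ of $G_1$ and the vertices attached to it, including the neighbors of each infected vertex. This information has the same law under both hypotheses, and it determines whether the event of Lemma~\ref{lem:timing} holds. We condition on it and assume that the event holds.

Consider a group with $i$ attached vertices infected by time $\sigma_0$, and $j$ still susceptible. The likelihood of the history depends on $j$ only through the factor $\frac{(i+j)!}{j!}e^{-jy}$, where $y\le q\sigma_0$ is the time integral over $[0,\sigma_0]$ of the number of infected members of the group. Multiplying by the Poisson prior shows that $j\sim\Poi(qe^{-y})$, independently over groups. After time $\sigma_0$, these vertices are infected independently at rate $q$. The same argument applies to the leaves of $G_1$, with $1$ in place of $q$.

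The remaining infection times thus form a Poisson process on $(\sigma_0,\infty)$. Its intensity is $\mu+2Dg_0$ under the null and $\mu+2Dg_1$ under the alternative, where
\[
\mu(t)\ge\frac{n_0}2qe^{-qt}+n_0e^{-t},\qquad g_0:=\frac1{n_0}\sum_{u\in G_2}f_u,\qquad g_1:=f_v,
\]
and $f_u(t):=e^{-(t-t_u)}\one(t\ge t_u)$. We have $|g_0-g_1|\le1$ on $(\sigma_0,\sigma]$. For $t>\sigma$, both functions lie in $[e^{-t},e^{\sigma-t}]$, so they differ by at most $2\sigma e^{-t}$. By \eqref{eq:hellinger},
\[
\dTV^2\le4D^2\Big(\frac{2e\sigma}{n_0q}+\frac{4\sigma^2}{n_0}\Big)=O\Big(\frac{D^2\sigma^2}n\Big)=o(1).
\]
The trace can be simulated from the revealed information and this Poisson process, in the same way under both hypotheses. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SIlower}(2)]
Choose $v\in G_2$ uniformly, and attach $\Poi(2D)$ leaves to it. For each skeleton vertex $u$, reveal the vector $\mathbf t_u\in\R^K$ of its infection times. These vectors are independent of $v$. We may assume that the event of Lemma~\ref{lem:timing} holds in all $K$ cascades.

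The time vectors of the leaves form a Poisson process on $\R^K$. Its law $\p_v$ has intensity
\[
\sum_{u\in G_1}f_u+2Df_v,\qquad\text{where}\quad f_u(x):=\prod_{i=1}^Ke^{-(x_i-t_{u,i})}\one(x_i\ge t_{u,i}).
\]
The traces can be simulated from this process and the revealed vectors without knowing $v$.

For $u\in G_1$ and $v\in G_2$ we have $0\le t_{v,i}-t_{u,i}\le\sigma$, so $f_u\ge e^{-K\sigma}f_v$. By \eqref{eq:hellinger}, any $v,v'\in G_2$ satisfy
\[
\dTV(\p_v,\p_{v'})^2\le\frac{4D^2e^{K\sigma}}{n_0}\int\frac{(f_v-f_{v'})^2}{f_v+f_{v'}}\le\frac{4D^2e^{K\sigma}}{n_0}\|f_v-f_{v'}\|_1\le\frac{8D^2e^{K\sigma}}{n_0}\|\mathbf t_v-\mathbf t_{v'}\|_1.
\]
By assumption $K\sigma\to0$. Let $R:=(K\sigma)^{-1/2}$ and $M:=\lfloor(n_0/R)^{1/K}\rfloor$, and divide $[0,\sigma]^K$ into $M^K\le n_0/R$ equal cubes. Their side is $O(\sigma Rn^{-1/K})$. If $\mathbf t_v$ and $\mathbf t_{v'}$ lie in the same cube, then
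\[
\dTV(\p_v,\p_{v'})^2=O\big(D^2n^{-1-1/K}K\sigma R\big)=O(1/R),
\]
because $D^2\le n^{1+1/K}$.

Choose a representative $v'$ for each occupied cube. For any estimator $\widehat v$, the probabilities $\p_{v'}(\widehat v=v)$ sum to at most one over the vertices $v$ of that cube. Therefore
\[
\frac1{n_0}\sum_{v\in G_2}\p_v(\widehat v=v)\le\frac{M^K}{n_0}+O(R^{-1/2})=o(1).\qedhere
\]
\end{proof}

\end{document}
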